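\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Fh}{\mathcal{F}}
\newcommand{\reach}{\textsc{$\pi$-del-reach}}
\newcommand{\reconf}{\textsc{$\pi$-del-reconf}}
\newtheorem{fact}{Fact}

\title{Reconfiguration of Deletion Sets Is Fixed-Parameter Tractable for Every Minor-Closed Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A deletion set for a graph property $\pi$ is a set of vertices whose removal leaves a graph in $\pi$. We prove that, for every minor-closed property, one can decide in time $f(k)\,n^{1+o(1)}$ whether a deletion set can be turned into another by adding and removing single vertices, passing only through deletion sets of size at most $k$. The algorithm is uniform in the forbidden minors, and $f$ is computable. Such a result was known for {\sc Vertex Cover}, {\sc Feedback Vertex Set}, and some of their close relatives. Our method also gives linear-time fixed-parameter algorithms for reconfiguring {\sc Odd Cycle Transversal} and {\sc Multiway Cut}.

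The algorithm does not produce a reconfiguration sequence, and in general no fixed-parameter algorithm can: for deletion to a sufficiently large fixed treewidth, shortest sequences may have $n^{\Omega(k)}$ steps. For the same property, deciding whether there is a sequence of a given length is $W[1]$-hard parameterized by $k$, although the underlying problem has a polynomial kernel. This settles a question of Mouawad, Nishimura, Raman, Simjour, and Suzuki. Finally, for {\sc Multicut}, even the existence of a sequence is $W[t]$-hard for every $t$.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two feasible solutions of the same instance, and must decide whether one can be changed into the other by small steps without ever losing feasibility. For many NP-complete problems this question is PSPACE-complete~\cite{IDHPSUU11}, often even on graphs of bounded bandwidth~\cite{W18}. One would like to know when it becomes tractable for solutions of small size.

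Mouawad, Nishimura, Raman, Simjour, and Suzuki~\cite{MNRSS} began this study, with vertex deletion problems as their main example. Here a solution is a set of at most $k$ vertices whose removal leaves a graph with property $\pi$, and a step adds or removes one vertex. They gave fixed-parameter algorithms when $\pi$ has finitely many forbidden induced subgraphs and when $\pi$ is the class of forests. They left open whether a polynomial kernel for the underlying problem always suffices.

Much of the later work concerns independent sets and dominating sets in restricted graph classes~\cite{BMNS24}. For deletion problems on arbitrary graphs, Gomes et al.~\cite{GLMMOSZ24} treat minimum separators, and Saito and Tamura~\cite{ST26} recently extended the result on forests to graphs that are a bounded number of edges away from a forest, in total or in each component. The known meta-theorems restrict the input graph. They either also bound the length of the sequence~\cite{MOSSSTV26,MNRW14}, or need a parameter as strong as treedepth or neighbourhood diversity~\cite{GIKO22}. Bounding the treewidth and $k$ is not enough in general~\cite{BDMMP25}. To our knowledge, the complexity with respect to $k$ was open for deletion to planar graphs, to graphs of treewidth two, and to bipartite graphs.

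We prove that the existence of a reconfiguration sequence is fixed-parameter tractable in $k$ for {\em every} minor-closed property, on arbitrary input graphs and in almost linear time (Theorem~\ref{thm-main}). This is the reconfiguration counterpart of the theorem of Fellows and Langston~\cite{FL88} on deletion problems, in the constructive form due to Adler, Grohe, and Kreutzer~\cite{AGK08}. By working with rooted graphs, we also obtain algorithms for {\sc Odd Cycle Transversal} and {\sc Multiway Cut} (Theorem~\ref{thm-cuts}).

The starting point is that yes-instances are closed under rooted minors. This already gives a non-uniform algorithm, and the work lies in computing the obstructions. The usual way to do so is to cut a large graph along linked separators and shorten it between two places of the same logical type~\cite{AGK08,L98}. That requires a formula or a finite congruence for the problem, which we have for being a solution but not for reachability between solutions. In its place we prove a {\em duplication lemma}: repeating the middle segment of a long uniform strip preserves yes-instances. The new sequence runs the old one forwards, backwards, and forwards again, in a manner reminiscent of reversible computation~\cite{B73}.

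Our hardness results show that the theorem cannot be extended to the search and length-bounded variants. For deletion to any sufficiently large fixed treewidth, shortest sequences can have length $n^{\Omega(k)}$ (Theorem~\ref{thm-long}). When a bound $\ell$ on the length is part of the input, as it is in the parameterized problems of~\cite{MNRSS}, the problem becomes $W[1]$-hard in $k$ (Theorem~\ref{thm-short}). Hence a polynomial kernel does not suffice. Lastly, reachability is hard for {\sc Multicut} (Theorem~\ref{thm-multicut}), although {\sc Multicut} itself is fixed-parameter tractable~\cite{BDT18,MR14}.

\section{Preliminaries}\label{sec-prelims}

Graphs are simple and undirected, and the input graph has $n$ vertices. In a {\em rooted graph}, some vertices carry labels from a fixed finite set. A vertex may carry several labels, but no label is used twice. A {\em minor} is obtained by deleting edges, deleting vertices together with their labels, and contracting edges, the new vertex inheriting the labels of both ends. A {\em property} is a class of rooted graphs. Ordinary graphs are the case with no labels.

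\begin{definition}
Given a property $\pi$ and an integer $k$, a {\em solution} of $G$ is a set $X\subseteq V(G)$ with $|X|\le k$ and $G-X\in\pi$. Two sets are {\em adjacent} if one arises from the other by adding a vertex. A {\em reconfiguration sequence} is a sequence of solutions in which consecutive members are adjacent. For solutions $S$ and $T$ we consider two problems:

\smallskip
\noindent\reach$(G,S,T,k)$: Is there a reconfiguration sequence from $S$ to $T$?

\smallskip
\noindent\reconf$(G,S,T,k,\ell)$: Is there one with at most $\ell$ steps?
\end{definition}

\begin{fact}\label{fact-union}
If $\pi$ is closed under vertex deletion, then every superset of size at most $k$ of a solution is a solution. Hence two solutions whose union has size at most $k$ are joined by a reconfiguration sequence.
\end{fact}

We use four known results. The first is the rooted form of the Graph Minor Theorem.

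\begin{lemma}[\cite{RS04,RS10}]\label{lem-wqo}
In any infinite sequence of rooted graphs that all use the same finite set of labels, some member is a minor of a later one.
\end{lemma}

\begin{lemma}[\cite{KPS24}]\label{lem-test}
Whether a rooted graph $H$ is a minor of a rooted graph $G$ can be decided in time $f(H)\,(|V(G)|+|E(G)|)^{1+o(1)}$, where $f$ is computable.
\end{lemma}

The next lemma is the flat wall case of the irrelevant vertex theorem of Fomin et al. They prove it for topological minors. This covers minors, since having a minor in $\Fh$ is equivalent to having a topological minor in a finite set computable from $\Fh$.

\begin{lemma}[\cite{FLPSZ20}]\label{lem-irrelevant}
From a finite set $\Fh$ of graphs and integers $k,t$ one can compute $w$ with the following property. Every $K_t$-minor-free graph $G$ of treewidth more than $w$ has a vertex $v$ such that, whenever $|X|\le k$ and $G-X$ has a minor in $\Fh$, so does $G-(X\cup\{v\})$.
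\end{lemma}

\begin{lemma}[\cite{MOR13}]\label{lem-twred}
There is a computable $f$ such that, given a graph $H$, a set $R\subseteq V(H)$, and an integer $k$, one can compute in time $f(k,|R|)\,(|V(H)|+|E(H)|)$ a graph $H^*$ of treewidth at most $f(k,|R|)$ with $R\subseteq V(H^*)$, in which every two vertices of $R$ have the same minimal separators of size at most $k$ as in $H$.
\end{lemma}

\section{Fixed-Parameter Tractability Results}\label{sec-fpt}

Throughout this section, $\pi$ is a minor-closed property defined by a sentence $\varphi$ of monadic second-order logic (MSO). We count the label set as part of $\varphi$. If $\pi$ is given by finitely many forbidden minors, then $\varphi$ can be computed from them.

We view an instance $(G,S,T)$ as a rooted graph by marking $S$ and $T$ with at most $2k$ further labels, which $\pi$ ignores. A {\em minor of an instance} is a minor that retains all labels.

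\begin{lemma}\label{lem-minor}
Every minor of an instance is an instance, and every minor of a yes-instance of \reach\ is a yes-instance.
\end{lemma}

\begin{proof}
Define the {\em image} of a set $X$ under a minor operation as follows. A deleted vertex is dropped from $X$, and the vertex formed by a contraction belongs to the image if either end of the edge belongs to $X$. If $G'$ is the minor and $X'$ is the image, then $|X'|\le|X|$ and $G'-X'$ is a minor of $G-X$. So images of solutions are solutions. Adjacent sets have equal or adjacent images. \qed
\end{proof}

An {\em obstruction} is a no-instance all of whose proper minors are yes-instances. By Lemma~\ref{lem-minor}, the no-instances are exactly the instances that have an obstruction as a minor. By Lemma~\ref{lem-wqo}, there are finitely many obstructions for each $\pi$ and $k$. We now show how to find them.

\subsection{The Duplication Lemma}

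A {\em segment} is a graph $F$ with three disjoint lists of vertices, namely the {\em apices} $Q$, the {\em left boundary} $l_1,\dots,l_\lambda$, and the {\em right boundary} $r_1,\dots,r_\lambda$. It comes with $\lambda$ disjoint paths in $F-Q$, the {\em rails}, of which the $j$th joins $l_j$ to $r_j$. We allow $\lambda=0$. Vertices in none of the lists are {\em interior}. The {\em product} $FF'$ is the segment obtained by identifying the apices of $F$ with those of $F'$, and the right boundary of $F$ with the left boundary of $F'$.

A {\em through-path} is a path in $F-Q$ from the left boundary to the right boundary whose other vertices are interior. A segment is {\em mixing} if, for every $c$, any $c$ left boundary vertices are joined to any $c$ right boundary vertices, in some order, by $c$ disjoint through-paths.

A {\em strip} in a rooted graph is a subgraph $F_1\cdots F_N$, written as a product of segments, such that the interior vertices of the product are unlabelled and have all their edges in the strip. {\em Omitting} some of its segments gives a minor: contract their rails and delete the rest of them, except for $Q$.

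Two segments with lists of the same lengths are {\em equivalent} if they satisfy the same MSO sentences of quantifier rank at most that of $\varphi$, the listed vertices being constants. The composition theorem for MSO (see~\cite{M04}) gives the following.

\begin{fact}\label{fact-types}
Equivalence is decidable, is compatible with products, and has finitely many classes for given $|Q|$ and $\lambda$. If $X$ contains no interior vertex of a segment of a strip in $G$, then replacing that segment by an equivalent one does not change whether $G-X\in\pi$.
\end{fact}

A strip is {\em uniform} if all its segments are mixing and equivalent to $F_1F_1$. All nonempty products of copies of its segments are then equivalent. A segment $F_i$ is {\em free} for a set $X$ if $X$ avoids $F_i-Q$.

Our first step is to show that, between two free segments, deleted vertices matter only through a single number.

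\begin{lemma}\label{lem-flow}
Suppose that $G-X\in\pi$ and that $F_a$ and $F_b$, with $a+1<b$, are free segments of a uniform strip in $G$. Let $U=F_{a+1}\cdots F_{b-1}$. For a set $D'$ of interior vertices of $U$, let $\kappa(D')$ be the largest number of disjoint through-paths of $U$ that avoid $D'$. Let $D$ be the set of interior vertices of $U$ in $X$. If $\kappa(D')\le\kappa(D)$, then $G-((X\setminus D)\cup D')\in\pi$.
\end{lemma}

\begin{proof}
Put $c=\kappa(D')$, and let $E$ be a copy of $F_a$. Replace $F_a$ by $F_aUE$ and $F_b$ by $EU(EUEU)^{c!-1}F_b$. This part of the strip now reads
\[
F_a\,U_0\,E\,U_1\,E\,U_2\cdots E\,U_{2c!}\,F_b ,
\]
where each $U_i$ is a copy of $U$ and $U_1$ is the original. By Fact~\ref{fact-types}, deleting $X$ still leaves a graph in $\pi$. Delete in addition the copy of $D$ from each odd $U_i$ and the copy of $D'$ from each even $U_i$. It suffices to find $G-((X\setminus D)\cup D')$ as a minor of the result.

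By Menger's theorem, $U-Q-D'$ has a separation $(A,B)$ with the left boundary in $A$, the right boundary in $B$, and $Y=A\cap B$ of size $c$. Fix $c$ disjoint through-paths of $U$ avoiding $D'$. Each meets $Y$ exactly once, and runs in $A$ before that vertex and in $B$ after it. Fix also $c$ disjoint through-paths avoiding $D$.

As $E$ is mixing, these paths can be joined up to give $c$ disjoint paths from the copy of $Y$ in $U_0$ to its copy in $U_2$, using only $B$ in $U_0$ and only $A$ in $U_2$. They realize some permutation $\sigma$ of $Y$. Use the same paths between every two consecutive even copies. Since $\sigma^{c!}$ is the identity, we obtain disjoint paths joining each vertex of $Y$ in $U_0$ to its own copy in $U_{2c!}$. Contracting them glues the copy of $A$ in $U_0$ to the copy of $B$ in $U_{2c!}$. Together with the surviving apices, these form the required copy of $U-D'$ between $F_a$ and $F_b$. \qed
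\end{proof}

From now on we set
\[
g=2k+1,\qquad p=3g+1,\qquad N=6g+1 .
\]
Consider a uniform strip $F_1\cdots F_N$. Its {\em body} is the interior of $F_{g+1}\cdots F_{N-g}$. A {\em range} is a nonempty interval $I$ of at most $g$ indices. Let $X[I]$ be obtained from $X$ by dropping every body vertex that lies in no $F_i$ with $i\in I$. We call $I$ a {\em support} of a solution $X$ if $X[I]$ is a solution.

\begin{lemma}\label{lem-support}
Every solution has a support.
\end{lemma}

\begin{proof}
A vertex outside $Q$ lies in at most two segments, so at most $2k$ segments are not free. Choose free segments $F_a$ and $F_b$ with $a\le g$ and $b>N-g$, and use the notation of Lemma~\ref{lem-flow}. The body lies in the interior of $U$, so if $D$ is empty then every range is a support.

Otherwise the segments of $U$ that are not free form maximal runs, whose index sets are ranges $I_1,\dots,I_s$. These runs partition $D$ into sets $D_1,\dots,D_s$. Choose $j$ minimizing $c=\kappa(D_j)$. Each run has $c$ disjoint through-paths avoiding $D$, and consecutive runs are separated by free mixing segments. Hence $\kappa(D)\ge c$. By Lemma~\ref{lem-flow}, $(X\setminus D)\cup D_j$ is a solution, and so is its superset $X[I_j]$. \qed
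\end{proof}

\begin{lemma}[Duplication]\label{lem-dup}
Let $(G,S,T)$ be a yes-instance with a uniform strip $F_1\cdots F_N$, and let $G^+$ be obtained by replacing $F_p$ by $F_pF_p$. Then $(G^+,S,T)$ is a yes-instance.
\end{lemma}

\begin{proof}
Let $F'$ and $F''$ be the two copies of $F_p$, and let $z_j$ be the vertex at which the $j$th rail passes from $F'$ to $F''$. We regard the vertices of $G$ outside the interior of $F_p$ as vertices of $G^+$. To {\em collapse} a vertex is to replace it by $z_j$ if it lies on the $j$th rail, and to discard it if it lies on no rail.

We define three maps from vertex sets of $G$ to vertex sets of $G^+$. All three fix the vertices outside the body. On the body,
\begin{itemize}
\item $\alpha$ sends $F_p$ onto $F'$, fixes the segments to its left, and collapses those to its right;
\item $\omega$ sends $F_p$ onto $F''$, fixes the segments to its right, and collapses those to its left;
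\item $\mu$ collapses everything.
\end{itemize}
These maps preserve inclusion, do not increase size, and send adjacent sets to equal or adjacent sets.

Call a range $I$ {\em initial} if $\min I\le g+1$, {\em final} if $\max I\ge N-g$, and {\em central} otherwise. Let $I$ be a support of a solution $X$. We claim that
\begin{enumerate}
\item[(a)] $\alpha(X[I])$ is a solution of $G^+$ unless $I$ is final;
\item[(b)] $\omega(X[I])$ is a solution of $G^+$ unless $I$ is initial;
\item[(c)] $\mu(X[I])$ is a solution of $G^+$ if $I$ is central.
\end{enumerate}
For (a), omit $F_{p+1},\dots,F_{N-g-1}$. The image of $X[I]$ is a solution of this minor and contains no interior vertex of $F_{N-g}$. By Fact~\ref{fact-types} it remains a solution when $F_{N-g}$ is replaced by $F''F_{p+1}\cdots F_{N-g}$. The graph is now $G^+$ and the set is $\alpha(X[I])$. Statement (b) is symmetric. For (c), omit $F_{g+2},\dots,F_{N-g-1}$, replace $F_{g+1}$ by $F_{g+1}\cdots F_{p-1}F'$, and replace $F_{N-g}$ as before. By Fact~\ref{fact-union}, in each case the same map applied to $X$ also gives a solution, connected to the one just obtained.

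Take a reconfiguration sequence from $S$ to $T$. At each step, a support of the smaller set is also a support of the larger. By Lemma~\ref{lem-support} we therefore obtain a sequence of pairs $(X,I)$, with $I$ a support of $X$, in which each step either changes $I$ alone or changes $X$ alone to an adjacent set. Since $S$ and $T$ avoid the body, we may start at $(S,\{1\})$ and end at $(T,\{1\})$.

Define the {\em lift} of a pair to be $\alpha(X)$ if its range is initial and $\omega(X)$ if its range is final. The first and last lifts are $S$ and $T$. So it suffices to connect the lifts at the two ends of a stretch whose intermediate ranges are all central. If both ends are initial, apply $\alpha$ to the whole stretch, and if both are final, apply $\omega$. Otherwise, reversing the stretch if necessary, assume that it leads from an initial range to a final one. Then (a) applies to all its pairs but the last, (b) to all but the first, and (c) to all intermediate pairs.

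Suppose first that the stretch has a step from $(X,I)$ to $(X,I')$ in which $I$ and $I'$ neither overlap nor abut. Then $X[I]$ and $X[I']$ share no body vertex, so
\[
|\alpha(X[I])\cup\omega(X[I'])|\le|X|\le k .
\]
We follow the stretch under $\alpha$ up to this step, pass from $\alpha(X[I])$ to $\omega(X[I'])$ by Fact~\ref{fact-union}, and continue under $\omega$.

If there is no such step, then $\min I$ changes by at most $g$ at a time. It starts at most $g+1$ and ends at least $4g+2$. Hence the stretch contains pairs $(X,I)$ and $(X',I')$ with
\[
g+2\le\min I\le 2g+1,\qquad 3g+2\le\min I'\le 4g+1 .
\]
Both ranges are central, and $\max I<p<\min I'$. It follows that $\alpha(X'[I'])=\mu(X'[I'])$ and $\mu(X[I])=\omega(X[I])$. We travel under $\alpha$ from the start to $(X',I')$, then under $\mu$ from $(X',I')$ to $(X,I)$, going backwards along the stretch if necessary, and then under $\omega$ from $(X,I)$ to the end. \qed
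\end{proof}

Call a uniform strip $F_1\cdots F_{N+1}$ {\em redundant} if $F_p-Q$ is nonempty and $F_p$ is a minor of $F_{p+1}$, where the listed vertices of both segments are labelled by their places in the lists.

\begin{corollary}\label{cor-redundant}
No obstruction contains a redundant strip.
\end{corollary}

\begin{proof}
Omitting $F_p$ gives a proper minor, which is a yes-instance. It has a uniform strip of $N$ segments whose $p$th segment is $F_{p+1}$. Duplicating that segment gives a yes-instance by Lemma~\ref{lem-dup}. This yes-instance has the obstruction as a minor, contrary to Lemma~\ref{lem-minor}. \qed
\end{proof}

\subsection{Graphs of Bounded Treewidth}

Containing a redundant strip is a decidable condition. This lets us find a bound on the obstructions by exhaustive search, and use infinite arguments only to prove that the search stops. The rerouting along rails below is a standard device; see for example~\cite{KNTW19}.

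\begin{lemma}\label{lem-size}
From $\varphi$, $k$, and $w$ one can compute all obstructions of treewidth at most $w$.
\end{lemma}

\begin{proof}
It suffices to compute a bound on their order. Let $\beta$ be $w+1$ plus the number of labels. A {\em piece} is a finite graph $B$ with a set $\partial B$ that is a bag of some tree decomposition of $B$ with bags of size at most $\beta$. Its {\em interior} is $V(B)\setminus\partial B$, and it has {\em level} $i$ if the size of its interior lies in $[2^i,2^{i+1})$. Each level has finitely many pieces up to isomorphism.

A {\em subpiece} of $B$ is a piece $B'$ that is an induced subgraph of $B$, whose interior lies in that of $B$ and has no neighbours outside $B'$. A piece with at least $2^i$ interior vertices has a subpiece of level $i$. Indeed, in a nice tree decomposition rooted at $\partial B$, take a lowest node whose subtree contains at least $2^i$ vertices outside its own bag.

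Call a piece {\em reducible} if it contains a redundant strip when the vertices of $\partial B$ are regarded as labelled. This is decidable, and a piece with a reducible subpiece is reducible. By Corollary~\ref{cor-redundant}, an obstruction of treewidth at most $w$ is an irreducible piece, with its labelled vertices as $\partial B$. We examine the levels $i=0,1,2,\dots$ until we find one with no irreducible piece. Every such obstruction then has fewer than $2^i+\beta$ vertices.

Suppose that the search never stops. By K\H{o}nig's lemma there are irreducible pieces $B_0,B_1,\dots$ of increasing levels, each a subpiece of the next. Let $H$ be their union, and let $Q$ be the set of vertices that never become interior, so that $|Q|\le\beta$. We construct a redundant strip in $H$ with apices $Q$. For large $i$ it lies in $B_i$ and meets $\partial B_i$ only in $Q$, which is a contradiction.

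\smallskip\noindent{\em Finding rails.}
Put $Z_i=\partial B_i\setminus Q$. Passing to a subsequence, we may assume that $Q\subseteq\partial B_i$, that $V(B_i)\ne V(B_{i+1})$, and that $Z_i$ lies in the interior of $B_{i+1}$. By Ramsey's theorem we may also assume that the largest number of disjoint paths from $Z_i$ to $Z_j$ in $H-Q$ has the same value $\lambda$ for all $i<j$. Menger's theorem gives a separation of $H-Q$ lying between $Z_i$ and $Z_{i+1}$, with a separator $Y_i$ of size $\lambda$. Any $\lambda$ disjoint paths from $Z_i$ to $Z_{i+3}$ each meet the disjoint sets $Y_i$ and $Y_{i+2}$ exactly once, and so supply rails between them. Thus $Y_0,Y_2,Y_4,\dots$ cut $H$ into a finite part and an infinite strip $F_1F_2\cdots$ with apices $Q$. Every $F_i-Q$ is nonempty. Below we repeatedly merge consecutive segments, keeping the same notation.

\smallskip\noindent{\em Making the segments mixing.}
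There is nothing to do if $\lambda=0$. Otherwise, by Ramsey's theorem we can merge segments so that the components of $F_i-Q$ induce the same partition of the rails for every $i$. Keep in each segment only $Q$ and the component containing the first rail. This is again a strip, and now every $F_i-Q$ is connected.

Let $\Gamma_i$ be the graph on the rails in which two rails are adjacent if some path in $F_i-Q$ joins them and is internally disjoint from all rails. Each $\Gamma_i$ is connected, and some graph $\Gamma$ occurs infinitely often. In a segment with $\Gamma_i=\Gamma$, paths running along a set $J$ of rails can exchange one rail of $J$ for a neighbour in $\Gamma$ outside $J$. Any two vertex sets of equal size in a connected graph are related by a sequence of such exchanges. We make each exchange in its own segment, and follow the rails in the segments just before and after it, so the paths stay disjoint. Hence every sufficiently long product starting at a given segment is mixing, and we merge so that all segments are mixing. Further merging preserves this.

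\smallskip\noindent{\em Making the strip redundant.}
By Fact~\ref{fact-types} and Ramsey's theorem we can merge so that all products of consecutive segments are equivalent. The strip is now uniform. Lemma~\ref{lem-wqo} gives $p\le i<j$ such that $F_i$ is a minor of $F_j$, respecting the lists. Then $F_i$ is also a minor of $F_{i+1}\cdots F_j$. Take the $p-1$ segments before $F_i$, then $F_i$, then $F_{i+1}\cdots F_j$ as one segment, and then the next $N-p$ segments. This is a redundant strip. \qed
\end{proof}

Containing a fixed rooted minor is expressible in MSO, and so can be tested in linear time on graphs of bounded treewidth~\cite{B96,C90}. Since taking minors does not increase treewidth, we obtain:

\begin{corollary}\label{cor-tw}
On rooted graphs of treewidth at most $w$, \reach\ can be solved in time $f(\varphi,k,w)\,n$, where $f$ is computable.
\end{corollary}

\subsection{Minor-Closed Properties}

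We can now prove our main result.

\begin{theorem}\label{thm-main}
There is an algorithm that, given a finite nonempty set $\Fh$ of graphs, solves \reach$(G,S,T,k)$ for the class $\pi$ of graphs with no minor in $\Fh$ in time $f(\Fh,k)\,n^{1+o(1)}$, where $f$ is computable. If $\Fh$ contains a planar graph, the time is $f(\Fh,k)\,n$.
\end{theorem}

\begin{proof}
Let $h$ be the largest order of a graph in $\Fh$. In any instance, $G-S$ has no $K_h$ minor, so $G$ has no $K_{h+k}$ minor. Let $w$ be given by Lemma~\ref{lem-irrelevant} for $t=h+k$. We claim that every obstruction $(G,S,T)$ has treewidth at most $w+2k$.

If not, we can apply Lemma~\ref{lem-irrelevant} $2k+1$ times, each time deleting the vertex found. This gives a set $W$ of $2k+1$ vertices such that, for $|X|\le k$, if $G-(X\cup W)\in\pi$ then $G-X\in\pi$. Choose $v\in W\setminus(S\cup T)$. Every solution of $G-v$ is a solution of $G$. The proper minor $(G-v,S,T)$ is a yes-instance, so $(G,S,T)$ is one too, a contradiction.

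We can therefore compute all obstructions by Lemma~\ref{lem-size}, and test the input for each of them by Lemma~\ref{lem-test}. As $G$ excludes $K_{h+k}$, its number of edges is linear in $n$. If $\Fh$ contains a planar graph, the grid theorem~\cite{RS86} bounds the treewidth of $G$ in terms of $\Fh$ and $k$, and Corollary~\ref{cor-tw} applies. \qed
\end{proof}

\begin{corollary}
\reach\ parameterized by $k$ is in FPT for every minor-closed class $\pi$. This includes the planar graphs, the outerplanar graphs, and the graphs whose genus, treewidth, pathwidth, or treedepth is at most a given constant.
\end{corollary}

\subsection{Odd Cycle Transversal and Multiway Cut}

In {\sc Odd Cycle Transversal}, $G-X$ must be bipartite. In {\sc Multicut} we are given pairs of terminals, and $X$ must avoid the terminals and separate each pair. {\sc Multiway Cut} is the case in which every two terminals form a pair. We use the given solution $S$ to express these conditions by minor-closed properties with few labels.

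\begin{theorem}\label{thm-cuts}
For {\sc Odd Cycle Transversal} and {\sc Multiway Cut}, the existence of a reconfiguration sequence can be decided in time $f(k)\,(n+|E(G)|)$, where $f$ is computable. The same holds for {\sc Multicut} if $f$ may also depend on the number of terminals.
\end{theorem}

\begin{proof}
In each case we first construct an equivalent instance $(H,S,T)$ of \reach, where $H$ has a bounded set $R$ of labelled vertices and $\pi$ is minor-closed and defined by an MSO sentence of bounded length.

For {\sc Multicut}, replace each terminal by $k+1$ labelled copies with the same neighbourhood. Let $\pi$ say that no component has labels from both members of a pair. Some copy of each terminal always survives, so a set of size at most $k$ is a solution of $H$ exactly when its unlabelled vertices form a multicut of $G$.

For {\sc Multiway Cut}, it suffices to bound the number of terminals. Each component of $G-S$ contains at most one terminal. If $v\in S$ has neighbours in $k+2$ components with terminals, then every solution contains $v$, since it misses two of these components. We delete all such vertices and reduce the budget accordingly. At most $k(k+1)$ terminals lie in components of $G-S$ adjacent to the rest of $S$. Any other terminal is the only one in its component of the remaining graph, and can be treated as an ordinary vertex.

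For {\sc Odd Cycle Transversal} we adapt the construction of Reed, Smith, and Vetta~\cite{RSV04}. Fix a proper colouring of $G-S$ with colours $0$ and $1$. Let $H$ consist of $G-S$, the vertices of $S$ as isolated vertices, and a set $R_{v,b}$ of $k+1$ new vertices for each $v\in S$ and $b\in\{0,1\}$. Join each vertex of $R_{v,b}$ to the neighbours of $v$ in $G-S$ that have colour $b$. Label the vertices of $S$ and the new vertices with their own names.

Given a rooted graph, let $S'\subseteq S$ be the set of labels from $S$ that it carries, and remove every vertex with a label from $R_{v,0}\cup R_{v,1}$ for some $v\notin S'$. Put the graph in $\pi$ if $G[S']$ has a proper colouring $\chi\colon S'\to\{0,1\}$ such that no remaining component has labels from both
\[
\textstyle\bigcup_{v\in S'}R_{v,\chi(v)}\qquad\text{and}\qquad\bigcup_{v\in S'}R_{v,1-\chi(v)} .
\]
No minor operation enlarges $S'$ or connects two remaining labels that were separated, so $\pi$ is minor-closed. Now let $|X|\le k$. To extend a colouring $\chi$ of $S\setminus X$ to $G-X$, we must swap the colours in each component of $G-S-X$ adjacent to the first union, and keep them in each component adjacent to the second. Since $X$ contains no whole set $R_{v,b}$, it follows that $H-X\in\pi$ exactly when $X\cap V(G)$ is an odd cycle transversal of $G$.

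In all three cases, whether $H-X\in\pi$ is determined by $X\cap R$ and by which pairs of $R$ are separated by $X\cup R'$, for $R'\subseteq R$. Apply Lemma~\ref{lem-twred} to $H$ and $R\cup S\cup T$ with the bound $k+|R|$, and let $C=V(H)\cap V(H^*)$. A set separates a pair exactly when it contains a minimal separator of that pair. Hence in either graph a set $X$ of size at most $k$ is a solution exactly when $X\cap C$ is, and the two graphs have the same solutions within $C$. Thus $(H^*,S,T)$ is an equivalent instance of bounded treewidth, and Corollary~\ref{cor-tw} applies. \qed
\end{proof}

\section{Hardness Results}\label{sec-hard}

\subsection{The Length of Reconfiguration Sequences}

Throughout this subsection, $h\ge140$ is fixed and $\pi$ is any class that contains every graph of treewidth at most $h-2$ and no graph with a $K_h$ minor. We have not tried to optimize the constants.

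In our construction, groups of deleted vertices travel along tracks that they must almost cut. A group can draw on two resources: spare deletions, and permission to leave a few paths uncut. We build three kinds of gates that need incomparable amounts of the two, and let the position of another group determine which amounts are available.

A {\em tile} of {\em height} $a$ and {\em stride} $d$, where $d$ divides $60$, has vertices $u_1,\dots,u_{72+a}$. Its {\em long windows} are the sets $\{u_{id+1},\dots,u_{id+12+a}\}$ for $0\le i\le 60/d$. Its first twelve and its last twelve vertices form two more windows, its {\em rests}. For $x\in\{1,2,3\}$ we use the following tiles.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}l}
tile & height & stride & special vertices\\ \hline
plain & $0$ & $1$ & none\\
$x$-station & $2x-2$ & $1$ & $4x-2$ {\em marks} $u_{31},\dots,u_{28+4x}$\\
$x$-gate & $6-2x$ & $4x-2$ & the {\em centre} $u_{36}$
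\end{tabular}
\end{center}
A {\em track} is a sequence of tiles, with at most one $x$-station for each $x$, in which the last rest of each tile is the first rest of the next. Its windows are intervals of $12$ to $16$ vertices, ordered from left to right. Its edges make the union of every two consecutive windows a clique.

A {\em ring} consists of a track, $r\ge2$ {\em banks} $C_1,\dots,C_r$, which are cliques of size $h-1$, and cliques $D_1,\dots,D_{r-1}$ of size $50$. Let $D_0$ be the last rest of the track and $D_r$ the first. Split each $C_j$ into two halves as evenly as possible, and join one half completely to $D_{j-1}$ and the other to $D_j$. For a set $X$, the {\em allowance} of the ring is $c=\min_j|X\cap C_j|$. A window $Y$ is {\em blocked} if $|Y\setminus X|\le c$. A blocked window stays blocked when $X$ grows.

\begin{lemma}\label{lem-ring}
If some window is blocked, then the ring minus $X$ has treewidth at most $h-2$. If no window is blocked and $X$ has at most $35$ vertices in the ring, then the ring minus $X$ has a $K_h$ minor.
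\end{lemma}

\begin{proof}
The ring is a cyclic sequence of cliques: the unions of consecutive windows, the banks, and each half of a bank together with its set $D_j$. Cut this sequence at a blocked window $Y$, add $Y$ to each clique, and remove $X$. This gives a path decomposition. The bag of a bank has size at most $(h-1-c)+c$, and every other bag has size at most $h/2+50+16\le h-1$.

For the second statement, note that any set separating the two end rests within the track contains a window. Otherwise we could choose a vertex outside the set in each window, and consecutive choices would be equal or adjacent. So if no window is blocked, Menger's theorem gives $c+1\le12$ disjoint paths through the track that avoid $X$. Let $C_j$ attain the allowance. Each half of a bank and each of $D_1,\dots,D_{r-1}$ has at least $15$ vertices outside $X$, so we can extend the paths to disjoint paths from $D_j$ to $D_{j-1}$ that avoid $C_j$ and $X$. These paths are adjacent to each other and to each of the $h-1-c$ vertices of $C_j\setminus X$. \qed
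\end{proof}

A {\em system} is built from $m$ disjoint rings, each of which may be assigned one other ring as its {\em controller}. For each ring and each mark $s$ of its controller, we add a new {\em relay} vertex $y$. We choose a {\em partner} $z$ for it in the first bank of the controlled ring, distinct relays having distinct partners. Let $\rho$ be the number of relays, and put
\[
k=12m+\rho+5 .
\]
Finally we {\em link} each relay $y$ to its mark $s$ and to its partner $z$. To link two vertices is to make them adjacent and to join both to $k+1$ new disjoint cliques of size $h-2$.

Every solution contains an end of each link, since otherwise a $K_h$ survives. Conversely, suppose that $|X|\le k$, that $X$ contains an end of each link, and that it blocks a window in each ring. Then each 2-connected subgraph of $G-X$ lies in a ring or in a clique of size at most $h-1$, so $X$ is a solution by Lemma~\ref{lem-ring}. In particular, the relays together with one rest of each track form a solution of size $k-5$. We call such a solution {\em resting}.

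\begin{lemma}\label{lem-moves}
There is a constant $K\ge1$ with the following property. From a resting solution, we can move the rest of one ring across a neighbouring tile, with all other rests ending where they began,
\begin{enumerate}
\item in $120$ steps if the tile is plain;
\item in at most $K$ steps if it is a station;
\item in at most $K$ steps if it is an $x$-gate, the ring has two banks, and its controller occupies a rest of an $x$-station.
\end{enumerate}
\end{lemma}

\begin{proof}
By reversibility it suffices to move to the right. On a tile of stride $1$ and height $a\le4$, complete the first long window. Then add the next vertex and remove the leftmost one, $60$ times, and remove the $a$ vertices outside the last rest. This uses at most five spare vertices.

For an $x$-gate, put $d=4x-2$. Move the controller in the same way to the long window of its station that starts at $u_{31}$. The solution now contains all $d$ marks of the station and has size $k-7+2x\le k-1$. For each of these marks, add the partner of its relay in the controlled ring and remove that relay. Then, $d$ times, add a vertex of the second bank and remove a vertex of the rest. The allowance is now $d$.

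Add the $6-2x$ vertices of the first long window of the gate that lie outside the rest. The solution has size $k-1$ and lacks $d$ vertices of this window. With the one spare vertex we can exchange these one at a time, until they are the first $d$ vertices of the window. The solution then contains all but the last $d$ vertices of the next long window, and we repeat. At the last long window, we arrange that the missing vertices lie in the last rest, and undo the preparations there. \qed
\end{proof}

\begin{lemma}\label{lem-sound}
In any solution $X$ of a system the following hold.
\begin{enumerate}
\item Each ring has a blocked window, and any two of its blocked windows intersect.
\item If a controlled ring has two distinct blocked windows, one of which contains the centre of an $x$-gate, then every blocked window of its controller contains a mark of an $x$-station.
\item A ring with eight banks and no controller has allowance $0$ and contains at most $17$ vertices of $X$.
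\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that ring $i$ contains $n_i$ vertices of $X$, and that $f_i\le18$ of the relays with partners in this ring are not in $X$. The marks and partners of those relays are in $X$. Put $e_i=n_i-12-f_i$. The bound $|X|\le k$ gives $\sum_i e_i\le5$.

Let ring $i$ have $r$ banks and allowance $c$. Its banks contain at least $\max(c,f_i)+(r-1)c$ vertices of $X$. If $Y$ is blocked and $b(Y)$ vertices of $X$ lie on the track outside $Y$, then the track contains at least $|Y|-c+b(Y)$ vertices of $X$. If $Y'$ is also blocked, it contains at least $|Y\cup Y'|-2c$. Therefore
\begin{align}
e_i&\ \ge\ |Y|-12+b(Y)+(r-2)c, \label{eq-one}\\
e_i+f_i&\ \ge\ |Y\cup Y'|-12. \label{eq-two}
\end{align}
If $n_i>35$ then $e_i>5$. Otherwise Lemma~\ref{lem-ring} gives a blocked window, and $e_i\ge0$ by~\eqref{eq-one}. As the $e_i$ sum to at most $5$, the first case never occurs. So every ring has a blocked window and $0\le e_i\le5$. Statement 3 follows from~\eqref{eq-one} and $f_i=0$. In a ring with no controller, \eqref{eq-two} gives $|Y\cup Y'|\le17$, so $Y$ and $Y'$ intersect.

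Now let ring $j$ control ring $i$, and let $Y^*$ be a blocked window of ring $j$. Let $\gamma$ be the number of marks in $Y^*$ minus $(|Y^*|-12)$. If $Y^*$ has no mark, then $\gamma\le0$. If it has a mark of an $x'$-station, then $|Y^*|-12=2x'-2$ and $\gamma\le2x'$. Since $X$ contains at least $f_i$ marks of ring $j$, inequality~\eqref{eq-one} for ring $j$ gives $f_i\le e_j+\gamma$. Hence by~\eqref{eq-two},
\[
|Y\cup Y'|-12\ \le\ e_i+e_j+\gamma\ \le\ 5+\gamma\ \le\ 11 ,
\]
and again $Y$ and $Y'$ intersect.

Suppose finally that $Y\ne Y'$ and that $Y$ contains the centre of an $x$-gate. Then $Y$ avoids the rests, so both windows are long windows of this gate. Thus $|Y\cup Y'|-12\ge(6-2x)+(4x-2)=2x+4$, and $\gamma\ge2x-1$. So $Y^*$ has a mark of an $x'$-station with $x'\ge x$. On the other hand, \eqref{eq-one} gives $(6-2x)+(2x'-2)\le e_i+e_j\le5$, so $x'\le x$. \qed
\end{proof}

Define the {\em head} of a ring to be the union of its blocked windows. By statement 1 it is an interval of at most $31$ vertices, so it never contains special vertices of two different tiles. We say that it is {\em at} a station if it contains a mark of that station.

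Adjacent solutions share a blocked window, so a head cannot pass a vertex without containing it at some time. When a head first reaches the centre of an $x$-gate, the shared window does not contain the centre and another blocked window does. Statement 2 therefore gives:

\begin{fact}\label{fact-gate}
Whenever the head of a controlled ring arrives at the centre of an $x$-gate, the head of its controller is at an $x$-station.
\end{fact}

\begin{theorem}\label{thm-long}
For each fixed $m\ge2$ and $k=20m-3$, there are arbitrarily large yes-instances of \reach\ in which every reconfiguration sequence has $\Omega(n^{m-1})$ steps.
\end{theorem}

\begin{proof}
Take rings $1,\dots,m$ with two banks each, where ring $i+1$ controls ring $i$. Each track begins with a $1$-station and ends with a $2$-station. Between them, for $i<m$, are $2q$ gates, alternately $1$-gates and $2$-gates. There are $8(m-1)$ relays, so $k=20m-3$, and $n=\Theta(q)$ for fixed $m$. Let $S$ be the resting solution with every head on its first rest. Let $T$ differ from $S$ by having head $1$ on its last rest.

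By downward induction on $i$, head $i$ can be moved between any two rests without moving the heads with smaller indices. Indeed, before crossing an $x$-gate we bring head $i+1$ to a rest of its $x$-station and apply Lemma~\ref{lem-moves}. So we can move head $1$ to its target and then return heads $2,\dots,m$ in this order.

Call a part of a reconfiguration sequence a {\em traversal} of track $i$ if in it head $i$ moves from one station to the other. Every sequence from $S$ to $T$ contains a traversal of track $1$. By Fact~\ref{fact-gate}, a traversal of track $i<m$ contains $2q-1$ successive traversals of track $i+1$. So there are at least $(2q-1)^{m-1}$ steps. \qed
\end{proof}

\begin{theorem}\label{thm-short}
\reconf$(G,S,T,k,\ell)$ parameterized by $k$ is $W[1]$-hard, even when $\ell$ is given in unary.
\end{theorem}

\begin{proof}
Given binary strings $W_1,\dots,W_m$ and an integer $L$, it is $W[1]$-hard with respect to $m$ to decide whether they have a common supersequence of length at most $L$~\cite{P03}. We write the strings over $\{1,3\}$. We may assume that they are nonempty and that $L$ is at most their total length $s$. Put $M=Ks$.

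Ring $0$ has eight banks and no controller. Its track consists of a $1$-station, $M$ plain tiles, a $2$-station, $M$ plain tiles, and a $3$-station. It controls rings $1,\dots,m$, which have two banks each. For each successive letter $x$ of $W_i$, track $i$ has an $x$-gate followed by a $2$-gate. There are $18m$ relays, so $k=30m+17$. In the resting solutions $S$ and $T$, head $0$ occupies the first rest of its $2$-station. The other heads occupy their first rests in $S$ and their last rests in $T$. Set $\ell=240ML+4Ks$.

Suppose that there is a common supersequence of length at most $L$. For each of its letters $x$, move head $0$ to the nearer rest of the $x$-station, and advance every head that faces an $x$-gate. Then return head $0$ and advance those heads across their $2$-gates. For each letter, head $0$ crosses $2M$ plain tiles and crosses a station at most twice. There are $2s$ gates in all. By Lemma~\ref{lem-moves} we reach $T$ in at most $\ell$ steps.

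Conversely, take a sequence of at most $\ell$ steps, and cut it at each solution in which head $0$ is at the $2$-station. Call a resulting part an {\em $x$-excursion}, for $x\in\{1,3\}$, if in it head $0$ visits the $x$-station. No part is of both kinds. Let $W$ be the string listing the kinds of the excursions in order. By Fact~\ref{fact-gate}, head $i$ first reaches the centre of the gate for a letter $x$ during an $x$-excursion. The $2$-gates force these excursions to be distinct. Thus $W$ is a common supersequence.

On the way out of an excursion, and again on the way back, head $0$ passes over all $60M+12$ vertices of $M$ plain tiles. By statement 3 of Lemma~\ref{lem-sound}, the head is contained in the solution, which never has more than $17$ of these vertices. So each way takes at least $60M-5$ additions and as many removals. Since $(L+1)(240M-20)>\ell$, we have $|W|\le L$. \qed
\end{proof}

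Deletion to any fixed treewidth has a polynomial kernel~\cite{FLMS12}. Taking $h=t+2$, we obtain a negative answer to the question of~\cite{MNRSS}, for the problem as it is defined there.

\begin{corollary}
Let $\pi$ be the class of graphs of treewidth at most $t$, where $t\ge138$. Parameterized by $k$, the deletion problem for $\pi$ has a polynomial kernel and \reach\ is in FPT, but \reconf\ is $W[1]$-hard.
\end{corollary}

\subsection{Multicut}

We finish by showing that the bound on the number of terminals in Theorem~\ref{thm-cuts} is needed. We reduce from {\sc Path-Tape-Rec}. An instance consists of $m$ tapes, each a path whose cells hold subsets of an alphabet $\Sigma$. A {\em configuration} selects one cell on each tape so that every letter is held by some selected cell, and a step moves one selection to a neighbouring cell. Bousquet et al.~\cite{BDMMP25} proved that reachability between two configurations is $W[t]$-hard for every $t$, parameterized by $m+|\Sigma|$. The idea of numbering cells modulo a constant, used below, also comes from their work.

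\begin{theorem}\label{thm-multicut}
For {\sc Multicut}, deciding whether a reconfiguration sequence exists is $W[t]$-hard for every $t$ when parameterized by $k$.
\end{theorem}

\begin{proof}
We use three devices. We {\em protect} a vertex from deletion by making it a terminal, paired with a new isolated vertex. A {\em request} between $u$ and $v$ is a pair of new terminals pendant at $u$ and $v$; it demands that $u$ and $v$ do not survive in the same component. A {\em conflict} is an edge together with a request between its ends. One end must be deleted, so such an edge never connects surviving vertices.

The {\em type} of a cell consists of its tape, its content, and its position modulo $3$. For tape $i$, with cells $1,\dots,n_i$, create protected vertices $L_i$ and $R_i$. For each type $\tau$ on this tape, create two paths $A_\tau$ and $B_\tau$ with vertices numbered $0,\dots,n_i+1$. Protect all their vertices except those numbered by cells of type $\tau$, and add a request between the ends of each path. Join the low end of $A_\tau$ and the high end of $B_\tau$ to $L_i$, and the other two ends to $R_i$, by paths of length two. The four middle vertices are the {\em switches} of $\tau$. For all types $\tau,\tau'$ on the tape, possibly equal, add a request between each vertex of $A_\tau$ and the vertex of $B_{\tau'}$ with the same number.

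Next we form disjoint {\em groups}, with a conflict between any two members of a group:
\begin{itemize}
\item each switch $s$ forms a group with a new vertex $\bar s$;
\item each tape has a group with a vertex $\tau$ for each of its types;
\item each letter $a$ has a group with a vertex $(a,i)$ for each tape $i$.
\end{itemize}
Add a conflict between $\tau$ and $\bar s$ for each switch $s$ of $\tau$. Add one between $(a,i)$ and each type on tape $i$ whose content lacks $a$.

A multicut contains a vertex of each path $A_\tau$ or $B_\tau$, and all but at most one vertex of each group. Let $k_0$ be the resulting lower bound on its size, which is bounded in terms of $m$ and $|\Sigma|$. Call a multicut of size $k_0$ {\em tight}, and set $k=k_0+1$. Two tight multicuts are joined by a reconfiguration sequence exactly when they are joined by a sequence of tight multicuts in which each step exchanges one vertex within a path or a group.

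When all paths are cut and all conflicts are respected, $L_i$ and $R_i$ are separated. Suppose that $A_\tau$ is cut at $x$ only and $B_{\tau'}$ at $y$ only. If all switches of $\tau$ and $\tau'$ survive, then the requests between these paths hold exactly when no number lies strictly between $x$ and $y$, that is, when $|x-y|\le1$. If all switches of one of the two types are deleted, then these requests hold in any case.

In a tight multicut, exactly one type $\tau$ survives on each tape, and its switches survive. So $A_\tau$ and $B_\tau$ are cut at positions that are congruent modulo $3$ and differ by at most one, and hence at the same cell. By the letter groups, these cells form a configuration. An exchange can alter a selected cell only by replacing $\tau$ with another type $\tau'$. In that case the switches of both types survive, so the two cells are neighbours. Thus sequences of tight multicuts yield sequences of configurations.

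Conversely, represent a configuration by any tight multicut that yields it and in which only the switches of selected types survive. All such representations are connected, since the cuts of the other paths and the valid survivors of the letter groups can be exchanged freely. To move the selection on tape $i$ from a cell of type $\tau$ to a neighbouring cell of type $\tau'$, first move the cuts of $A_{\tau'}$ and $B_{\tau'}$ to the new cell and restore the switches of $\tau'$. Each letter missing from the new cell is held by a selected cell of another tape, so we can point its group to that tape. Now exchange $\tau$ for $\tau'$ and delete the switches of $\tau$. Taking $S$ and $T$ to represent the two given configurations completes the reduction. \qed
\end{proof}

\section{Conclusions and Directions for Further Work}

For every minor-closed property, reachability between small deletion sets is fixed-parameter tractable. It stays tractable even where the sequences are too long to write down and their length is hard to compute. Reachability and distance therefore need separate methods, although the reconfiguration kernels of~\cite{MNRSS} handle both at once.

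The function $f$ in Theorem~\ref{thm-main} is computable, but our proof gives no explicit bound on it. It would be interesting to know whether single-exponential algorithms exist for deletion to planar or bipartite graphs. We also do not know for which minor-closed properties \reconf\ is in FPT. It is for treewidth at most one~\cite{MNRSS} and it is hard for large treewidth, while planar graphs and graphs of treewidth two remain open.

Finally, deletion is fixed-parameter tractable for every finite set of forbidden topological minors~\cite{FLPSZ20}, but there the contractions in Lemmas~\ref{lem-minor} and~\ref{lem-flow} are not available. Reachability for those properties, and for {\sc Directed Feedback Vertex Set}, is a natural next question.

\end{document}
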